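\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}
\DeclareMathOperator{\cl}{cl}

\title{On the number of excluded minors of connectivity 2\\ for the class of frame matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the class of frame matroids has only finitely many excluded minors of connectivity 2, as DeVos, Funk, and Pivotto predicted. We also show that finitely many rooted minors determine whether a connected matroid has a frame containing a prescribed element.
\end{abstract}

\section{Introduction}

A \emph{frame} for a matroid $M$ is a basis $V$ of an extension of $M$ such that each element of $M$ lies in the closure of at most two members of $V$. Matroids that have one are called \emph{frame}. Zaslavsky \cite{Z2,Z} described them in terms of graphs. A \emph{biased graph} is a graph with some cycles designated \emph{balanced}, subject to the \emph{theta property}: if two cycles of a theta subgraph are balanced, so is the third. The circuits of its frame matroid are the balanced cycles, together with the thetas and handcuffs that contain no balanced cycle. Here \emph{handcuffs} are two cycles with exactly one common vertex, or two disjoint cycles with a minimal path joining them. Every frame matroid arises in this way.

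Frame matroids form a minor-closed class. DeVos, Funk, and Pivotto \cite[Theorem 1.1]{DFP} proved that an excluded minor for this class that is not 3-connected either belongs to an explicit list $\mathcal E$ of 18 matroids, or is a 2-sum of $U_{2,4}$ with a 3-connected non-binary frame matroid. They left the second case open, and predicted that it contributes only finitely many matroids. Since then, Chen and Geelen \cite{CG} have shown that the class has infinitely many excluded minors in all, and Funk and Mayhew \cite{FM} have shown that it has finitely many of each rank. The subclass of bicircular matroids is known to have finitely many excluded minors \cite{DFGR}. We confirm the prediction of \cite{DFP}.

\begin{thm}\label{main}
Up to isomorphism, only finitely many excluded minors for the class of frame matroids are not 3-connected.
\end{thm}

This is best possible with respect to connectivity. Each of Chen and Geelen's matroids has a 4-element set that is both a circuit and a cocircuit, and so has a 3-separation. Thus there are infinitely many excluded minors of connectivity 3.

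The open case of \cite{DFP} amounts to asking when a frame can be chosen to contain a given element. Our answer does not assume that the matroid is frame to begin with.

\begin{thm}\label{rooted}
There is an integer $k$ with the following property. Let $N$ be a connected matroid with at least two elements, and let $e\in E(N)$. Then $N$ has a frame containing $e$ if and only if the same is true of every connected minor of $N$ that contains $e$ and has between $2$ and $k$ elements.
\end{thm}

By \cite{CG}, the corresponding statement without $e$ is false.

The proofs are effective, but the bound they give is far too large for a computer search, and we do not determine the complete list of excluded minors of connectivity 2.

In Section \ref{sec:rep} we give a criterion for the existence of a frame containing $e$, and introduce the bridges of a connected flat containing $e$. In Section \ref{sec:bridges} we find the structure of these bridges in a minimal obstruction. In Section \ref{sec:proof} we find such a flat of bounded rank, bound the number of its bridges, and deduce both theorems. The use of bridges goes back to Tutte's work on graphic matroids \cite{T}.

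\subsection{Standard notions: connectivity, representations, matroidals}

We follow Oxley \cite{O}, and abbreviate $X\cup\{f\}$ to $X+f$. For a matroid $M$ on $E$, put $\lambda_M(X)=r(X)+r(E-X)-r(M)$. A set $X$ is \emph{connected} or \emph{graphic} if $M|X$ is. Sets $X,Y$ are \emph{skew} if $r(X\cup Y)=r(X)+r(Y)$. A \emph{cocycle} is the complement of a flat. No circuit meets a cocycle in exactly one element, and a cocycle of a contraction of $M$ is a cocycle of $M$. We use four known results.
\begin{itemize}
\item (Tutte; see \cite{O}.) If $M$ is connected and $f\in E$, then $M\setminus f$ or $M/f$ is connected.
\item (Brylawski, Seymour; \cite[Proposition 4.3.6]{O}.) If $M_0$ is a connected minor of a connected matroid $M$ and $f\in E-E(M_0)$, then $M\setminus f$ or $M/f$ is connected and has $M_0$ as a minor.
\item (Oxley and Wu \cite{OW}.) A 3-connected matroid with at least four elements, other than a wheel or a whirl, has at least two elements $f$ for which $M\setminus f$ or $M/f$ is 3-connected.
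\item (Dirac \cite{D}.) A 2-connected graph with a path of length $\ell$ has a cycle of length at least $\sqrt\ell$.
\end{itemize}

Let $c(M)$ be the size of a largest circuit of $M$, or $1$ if $M$ has no circuit.

\begin{obs}\label{circ}
For every $Y\subseteq E$ we have $c(M)\le (r(Y)+1)\,c(M/Y)$.
\end{obs}

\begin{proof}
Form $M'$ by adding the elements of $Y$ to $M/Y$ as elements of rank zero. If $C$ is a circuit of $M$, then $M'|C$ has no coloop and has nullity at most $r(Y)+1$. So $C$ is the union of at most $r(Y)+1$ fundamental circuits of $M'|C$.
\end{proof}

A \emph{representation} of $M$ is a biased graph $G$ without isolated vertices whose frame matroid is $M$. From now on \emph{loop} means a loop of a graph; other edges are \emph{links}. The matroids we represent have no elements of rank zero, so all loops are unbalanced. A subgraph is \emph{balanced} if all its cycles are. We often identify a subgraph with its edge set, and a component with its vertex set. The \emph{star} of a vertex is the set of all edges at that vertex, loops included. For $W\subseteq V(G)$, let $E_W$ be the set of edges with an end in $W$. Let $G_W$ be the biased graph with edge set $E_W$ obtained from $G[W]$ by adding each edge leaving $W$ as an unbalanced loop at its end in $W$.

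The following facts can be found in \cite{Z2} and \cite[Sections 1 and 2.1]{DFP}, or are immediate from the rank formula and minor operations given there.
\begin{itemize}
\item[(F1)] The rank of $X$ is $|V(X)|$ minus the number of balanced components of $G[X]$. Hence stars are cocycles, and vertex-disjoint sets are skew. If $X$ is connected in $M$, and contains a loop or is non-graphic, then $G[X]$ is connected and unbalanced, $r(X)=|V(X)|$, and $\cl(X)=E(G[V(X)])$.
\item[(F2)] If $G[U]$ is connected and unbalanced, then $G_{V(G)-U}$ represents $M/E(G[U])$.
\item[(F3)] Suppose a cycle meets a balanced subgraph $H$ in exactly a path $P$. Replacing $P$ by another path of $H$ with the same ends does not change whether the cycle is balanced.
\item[(F4)] Suppose $G$ is the union of edge-disjoint subgraphs $G_1,G_2$ with exactly one common vertex $x$. Then $M$ is the 2-sum on $j$ of the frame matroids of $G_1+j$ and $G_2+j$, where $j$ is a new unbalanced loop at $x$.
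\end{itemize}

As in \cite{DFP}, a \emph{matroidal} is a pair $(M,L)$ with $L\subseteq E(M)$, and it is \emph{frame} if $M$ has a representation in which all members of $L$ are unbalanced loops. This property passes to minors in which the members of $L$ retain rank one. We write $(M,e)$ for $(M,\{e\})$, and call a representation in which $e$ is a loop \emph{rooted}. Thus $(M,e)$ is frame exactly when $M$ has a frame containing $e$. If $M$ is graphic and $e$ has rank one, then $(M,e)$ is frame, as one sees by pinching the ends of $e$ \cite[Section 1.3]{DFP}. We write $M_1\oplus_pM_2$ for the 2-sum with basepoint $p$.

\begin{lem}[{\cite[Lemma 2.7]{DFP}}]\label{twosum}
For $i=1,2$, let $(M_i,L_i)$ be a frame matroidal with $M_i$ connected and $p\in E(M_i)-L_i$. Then $(M_1\oplus_pM_2,L_1\cup L_2)$ is frame if and only if either $L_i=\emptyset$ and $M_i$ is graphic for some $i$, or both matroidals $(M_i,L_i+p)$ are frame.
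\end{lem}

\subsection{Critical matroidals}

Call $(N,e)$ \emph{critical} if $N$ is 3-connected with at least four elements, $(N,e)$ is not frame, and both $(N\setminus f,e)$ and $(N/f,e)$ are frame for every $f\ne e$. Most of our work goes into the following result.

\begin{thm}\label{critical}
There is a computable upper bound on $|E(N)|$ for critical matroidals $(N,e)$.
\end{thm}

\section{Rooted representations}\label{sec:rep}

\subsection{Recognising a representation from its stars}

A sequence of cocycles $D_1,\dots,D_r$ is \emph{triangular} if there are elements $b_i\in D_i$ such that $b_j\notin D_i$ whenever $j<i$. We say it \emph{starts at} $b_1$.

If $G$ is a rooted representation of a connected matroid $M$, then its $r(M)$ stars form a triangular sequence starting at $e$. Indeed, list the vertex of $e$ first, list the other vertices so that each has an earlier neighbour, and for $i>1$ let $b_i$ join the $i$th vertex to an earlier one.

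The converse is our means of building representations. It is a variant of results of Seymour \cite{S} on graphic matroids and of Geelen, Gerards, and Whittle \cite{GGW} on frameworks with a loop, and the proof follows their ideas.

\begin{lem}\label{stars}
Let $M$ be a connected matroid of rank $r\ge1$. Suppose $M$ has a triangular sequence of $r$ cocycles starting at $e$, and no element lies in more than two of them. Then $(M,e)$ is frame.
\end{lem}

\begin{proof}
For $I\subseteq\{1,\dots,r\}$, consider the set of elements that lie in no $D_i$ with $i\notin I$. Adding to it the elements $b_i$ with $i\notin I$, in increasing order, raises the rank at each step. So this set has rank at most $|I|$. In particular every element lies in some $D_i$. Hence the $D_i$ are the stars of a graph $G$, in which $e$ is a loop and $r(X)\le|V(X)|$ for all $X$. Since $M$ is connected, so is $G$.

Suppose a circuit $C$ induces a disconnected subgraph. Take a shortest path from the vertex of $e$ to $V(C)$, ending in the component $C_1$ of $G[C]$. Let $J$ consist of $e$, this path, and a spanning tree of $C_1$. Every nonempty subset of $J$ meets some star in exactly one element, and $J$ is vertex-disjoint from the independent set $C-C_1$. So $J\cup(C-C_1)$ is independent. As $|J|=|V(J)|$, the set $J$ spans $C_1$. Thus $C_1$ and $C-C_1$ are skew, which is impossible.

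Every circuit $C$ therefore induces a connected graph of minimum degree at least two with $|C|\le|V(C)|+1$. This is a cycle, a theta, or handcuffs. Call a cycle balanced if it is a circuit. Circuit elimination gives the theta property. Thetas and handcuffs have more edges than vertices and so are dependent; they are circuits exactly when they contain no balanced cycle. Hence $G$ represents $M$.
\end{proof}

\subsection{Anchors, bridges, and ears}

Let $M$ be a connected matroid on $E$, with $|E|\ge2$ and a distinguished element $e$. An \emph{anchor} is a connected flat containing $e$. A \emph{bridge} of an anchor $F$ is a component $B$ of $M/F$. Put
\[
M_B=M/(E-B)=(M/F)|B ,
\]
and call $r(M_B)$ the \emph{order} of $B$.

A set $X\subseteq B$ is \emph{neutral} if it has the same rank in $M$ and $M_B$. This is equivalent to $X$ being skew to $F$, and also to $X$ being skew to $E-B$. Subsets of neutral sets are neutral, and
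\begin{equation}\label{lambda}
\lambda_M(X)=\lambda_{M_B}(X)\qquad\text{if $X$ is neutral.}
\end{equation}
An \emph{ear} of $B$ is a circuit of $M_B$ that is independent in $M$. These notions depend only on $B$, and not on $F$.

Since $M$ is connected, $B$ is not neutral, and so it contains an ear. A component of $M|(F\cup B)$ not containing $F$ would be a neutral separator of $M_B$, so there is none. Hence the union of $F$ with any of its bridges is an anchor. In particular, $E-B$ is an anchor.

If $R$ is an ear of $B$, then $R$ together with a nonempty subset of $F$ is a circuit of $M$. So $\cl(F\cup R)$ is an anchor. The components of $M_B/\cl_{M_B}(R)$ are among its bridges.

\begin{lem}\label{bridges}
Let $G$ be a rooted representation of $(M,e)$, let $F$ be an anchor, and let $U=V(F)$. Then $|U|=r(F)$ and $F=E(G[U])$. The bridges of $F$ are the sets $B=E_W$, where $W$ is a component of $G-U$. Such a bridge has order $|W|$, the graph $G_W$ represents $M_B$, and the links of $G_W$ form a neutral set.
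\end{lem}

\begin{proof}
By (F1) and (F2), we need only show that $E_W$ is connected in $M/F$. As $G$ is connected, $G_W$ has a loop $h$. Let $f\in E_W$, and choose a circuit $C$ of $M$ through $e$ and $f$. Then $f$ lies in a circuit of $M/F$ contained in $C-F$. That circuit contains no balanced cycle, so it contains an unbalanced cycle other than $h$. This cycle and $h$ lie in a common pair of handcuffs in $G_W$. So $f$ and $h$ are in the same component of $M/F$.
\end{proof}

\section{Bridges of a critical matroidal}\label{sec:bridges}

Until the end of the proof of Theorem \ref{critical}, fix a critical matroidal $(N,e)$ on ground set $E$. Anchors of $N$ are understood to have rank at least two, and a \emph{bridge} of $N$ is a bridge of such an anchor. A bridge $B$ and its complement each have at least two elements, so
\begin{equation}\label{two}
r_N(B)-r(N_B)=\lambda_N(B)\ge2 .
\end{equation}

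\begin{lem}\label{lines}
No line of $N$ has more than four elements. Hence $|E|\le2r(N)^2+1$, and every anchor $F\neq E$ has at most $2r(F)^2$ elements.
\end{lem}

\begin{proof}
Suppose $f\ne e$ lies on a line with at least five elements. Let $G$ be a rooted representation of $N\setminus f$. By (F1), the rest of the line has just two vertices $x,y$ in $G$. For $u\in V(G)$, put $D_u=E-\cl_N(E(G-u))$. Then $D_u-f$ is the star of $u$, and $f\notin D_u$ unless $u\in\{x,y\}$. By Lemma \ref{stars}, $(N,e)$ is frame, a contradiction.

The bounds follow because, in a representation of a restriction of $N$, any two vertices induce at most four edges.
\end{proof}

\subsection{Contracting inside a bridge}

\begin{lem}\label{glue}
Let $B$ be a bridge, let $M=N_B$, and let $T$ be a nonempty neutral flat of $M$. There is a nonempty set $L\subseteq B-T$ such that
\begin{itemize}
\item[(a)] $(M/T,L)$ is frame, but $(M,L)$ is not;
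\item[(b)] $B-L$ is neutral;
\item[(c)] $L$ is disjoint from each neutral set $X\supseteq T$ for which $(M|X)/T$ is connected and non-graphic.
\end{itemize}
\end{lem}

\begin{proof}
Put $F=E-B$. The matroid $N/T$ has no element of rank zero, it has $F$ as a flat, and $(N/T)|F=N|F$. Let $G$ be a rooted representation of $N/T$, and put $U=V(F)$. By (F1), $|U|=r_N(F)$ and $F=E(G[U])$. Let $L$ be the set of links leaving $U$. By (F2), $(M/T,L)$ is frame.

The set $B-T-L$ is vertex-disjoint from $F$, and so is skew to $F$ in $N/T$. As $T$ is neutral, (b) follows. Since $B$ is not neutral, $L\ne\emptyset$.

If $X$ is as in (c), then in $N/T$ the set $X-T$ is connected, non-graphic, and skew to $F$. So $(X-T)\cup F$ has rank $|V(X-T)|+|U|$. This forces $V(X-T)\cap U=\emptyset$, proving (c).

Finally, suppose $M$ has a representation $\Gamma$ in which all members of $L$ are loops. List the stars in $G$ of the vertices in $U$ in a triangular order starting at $e$, with the elements $b_i$ chosen in $F$. Follow them by the stars of $\Gamma$ in a triangular order. These last stars avoid $F$, so we obtain a triangular sequence of $r(N)$ cocycles of $N$. An element of $F$ lies only in stars of the first kind, an element of $B-L$ only in stars of the second kind, and an element of $L$ in one of each. By Lemma \ref{stars}, $(N,e)$ is frame, a contradiction.
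\end{proof}

\subsection{The structure of charts}

A \emph{chart} of a bridge $B$ is a representation $\Gamma$ of $N_B$ whose links form a neutral set. A chart is connected, and every ear $R$ of $B$ contains one of its loops. We may therefore apply Lemma \ref{bridges} to $N_B$, with that loop as the distinguished element and the closure of $R$ as the anchor. This gives the following.

\begin{obs}\label{subchart}
Let $\Gamma$ be a chart of $B$ and let $R$ be an ear of $B$. Then $R$ has rank $|V(R)|$ in $N_B$. The components of $N_B/\cl(R)$ are the sets $E_W$, for $W$ a component of $\Gamma-V(R)$. Each is a bridge of $N$ with chart $\Gamma_W$.
\end{obs}

In the next three lemmas, $\Gamma$ is a chart of $B$, its set of links is $X$, and $M=N_B$. A \emph{block} of $\Gamma$ means a block of $\Gamma[X]$; it may be a single link.

\begin{lem}\label{block}
No block of $\Gamma$ is balanced.
\end{lem}

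\begin{proof}
Suppose $T$ is a balanced block. Then $T$ is a neutral flat of $M$; let $L$ be given by Lemma \ref{glue}. For $x\in V(T)$, let $\Gamma_x$ be the component of $\Gamma\setminus T$ containing $x$, and let $Z_x$ be its edge set. These sets partition $B-T$.

Suppose $L\subseteq Z_x$ for some $x$. Then $A=B-Z_x$ is neutral, and shares only the vertex $x$ with $Z_x$. By \eqref{lambda} and (F1), $\lambda_N(A)\le1$. Moreover, if $|A|=1$, then $A$ is a single link and $\lambda_N(A)=0$. Either way we contradict 3-connectivity. So no $Z_x$ contains $L$.

Fix $x$ with $Z_x\ne\emptyset$, and let $M_x$ be the frame matroid of $\Gamma_x+j$, where $j$ is a new loop at $x$. Choose $h\in L\cap Z_y$ with $y\ne x$. Some circuit of $M$ contains $h$ and meets $T$. It has edges on both sides of the vertex $y$, so it is a pair of handcuffs. Its intersection $P$ with $Z_y$ is an unbalanced cycle with a possibly trivial path to $y$.

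In $\Gamma/T$ the vertices $x$ and $y$ are identified. With $j$ added there, $P+j$ is a circuit sharing only that vertex with $Z_x$. So restricting $M/T$ to $Z_x\cup P$ and contracting $P-h$ gives $M_x$, with $h$ in the role of $j$. Since $(M/T,L)$ is frame, so is $(M_x,(L\cap Z_x)+j)$.

Take a representation of this last matroidal, delete $j$, and put the result in place of $\Gamma_x$, with the vertex of $j$ identified with $x$. By (F4), the new biased graph still represents $M$. Doing this for each $x$ makes every element of $L$ a loop, contrary to Lemma \ref{glue}(a).
\end{proof}

\begin{lem}\label{disjoint}
There are no two vertex-disjoint unbalanced cycles in $\Gamma[X]$.
\end{lem}

\begin{proof}
Suppose $Q_1,Q_2$ are such cycles. Partition $V(\Gamma)$ into sets $W_1\supseteq V(Q_1)$ and $W_2\supseteq V(Q_2)$ that induce connected subgraphs. Call the links between them \emph{crossing}. By Menger's theorem and the theta property, every edge of an unbalanced block is in an unbalanced cycle. So, by Lemma \ref{block}, some unbalanced cycle has a crossing link. Choose such a cycle $C$ with the fewest crossing links.

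If $C$ has more than two, then it meets $\Gamma[W_1]$ in at least two disjoint paths. Join two of them by a path of $\Gamma[W_1]$ internally disjoint from $C$. The two new cycles of the resulting theta have crossing links, but fewer than $C$ has, and one of them is unbalanced. This contradicts the choice of $C$.

So $C$ meets each $\Gamma[W_i]$ in one path. Extend this path to a spanning tree $T_i$ of $\Gamma[W_i]$, and put $T=\cl_M(T_1\cup T_2)$. Then $\emptyset\ne T\subseteq X$. The graph $\Gamma/T$ has two vertices. In it, $X-T$ includes a loop at each vertex, because of $Q_1$ and $Q_2$. It also includes two links forming an unbalanced cycle, because of $C$. So $(M|X)/T$ is a connected rank-2 matroid with a $U_{2,4}$ restriction. By Lemma \ref{glue}(c), the set $L$ given by that lemma avoids $X$. But then $\Gamma$ shows that $(M,L)$ is frame, a contradiction.
\end{proof}

\begin{lem}\label{cover}
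There is an ear $R$ with $|V(R)|\le5$ such that every link of $\Gamma$ has an end in $V(R)$. Consequently $\Gamma$ has no path on $12$ vertices, all components of $M/R$ have rank at most one, and $c(M)\le12$.
\end{lem}

\begin{proof}
The consequences follow from the first assertion and Observations \ref{subchart} and \ref{circ}. For the first assertion we may assume $|V(\Gamma)|\ge2$. By Lemma \ref{block}, $X$ contains an unbalanced cycle, and so spans $M$. The set $Y=B-\cl_N(X)$ consists of loops of $\Gamma$. By \eqref{two}, it meets at least two parallel classes of $N/X$.

\begin{claim}
For every unbalanced cycle $Q\subseteq X$, there are loops $h_1,h_2\in Y$ that form an independent set in $N/X$, and disjoint, possibly trivial, paths $P_1,P_2$ from $Q$ to their vertices, each meeting $Q$ in just one vertex.
\end{claim}

For each parallel class of $N/X$ meeting $Y$, add a new vertex to $\Gamma$, adjacent to the vertices of the loops of $Y$ in that class. If the claim fails, then by Menger's theorem one vertex $x$ meets all paths from $Q$ to the new vertices. There are at least two new vertices and $\Gamma$ is connected, so $x\in V(\Gamma)$. Let $K$ be the component of $\Gamma-x$ containing $Q-x$. Then $E_K$ avoids $Y$, so it lies in $\cl_N(X)$ and is neutral. By \eqref{lambda} and (F1), $\lambda_N(E_K)\le1$. As $Q\subseteq E_K\subseteq B$, this contradicts 3-connectivity, and proves the claim.

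The claim provides four ears. Two are the sets $R_i=Q\cup P_i+h_i$. The other two are the sets $A\cup P_1\cup P_2+h_1+h_2$, where $A$ is one of the two arcs of $Q$ between $P_1$ and $P_2$. Each is a circuit of $M$, and none is a circuit of $N$, because $\{h_1,h_2\}$ is independent in $N/X$.

We next show, by induction on the number of vertices, that every chart with at least two vertices has an unbalanced cycle consisting of at most four links. If $\Gamma-V(R)$ has a link for some ear $R$, apply Observation \ref{subchart} and induction. Otherwise, take any $Q$ as above. The interior of each of its two arcs avoids the ear containing the other arc, and so has at most one vertex. Thus $|Q|\le4$.

Now apply the claim to a cycle $Q$ with $|Q|\le4$. Let $W$ be a component of $\Gamma-V(R_i)$. By Lemma \ref{disjoint}, the links of the chart $\Gamma_W$ contain no unbalanced cycle. So $|W|=1$ by Lemma \ref{block}. Hence each of $V(R_1)$ and $V(R_2)$ meets every link. The path $P_1-V(Q)$ avoids $R_2$, so it has at most one vertex. Therefore $|V(R_1)|\le5$.
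\end{proof}

\subsection{Finding charts}

A bridge need not have a chart. We show that this can be remedied by a bounded enlargement of the anchor.

\begin{lem}\label{exist}
Let $B$ be a bridge of an anchor $F$, and let $g\in F-e$.
\begin{itemize}
\item[(a)] If $F-g$ is connected, then $B$ has a chart.
\item[(b)] Suppose $(N|F)/g$ is connected, and let $G$ be a rooted representation of $N/g$. Then $B=E_W$ for a component $W$ of $G-V(F-g)$, and $G_W$ is a chart of $B$ unless its links span $g$ in $N$.
\item[(c)] If $B$ has no chart, then $B$ spans $N$.
\end{itemize}
\end{lem}

\begin{proof}
In (a), $F-g$ is an anchor of $N\setminus g$ and $(N\setminus g)/(F-g)=N/F$. Apply Lemma \ref{bridges} to $N\setminus g$.

For (b), apply Lemma \ref{bridges} to $N/g$. The links of $G_W$ have the same rank in $N_B$ and $N/g$. If they do not span $g$, this is also their rank in $N$.

For (c), use the anchor $E-B$. By Tutte's result, (a) or (b) applies to each $g\in E-B-e$. So $B$ spans $E-e$, and hence $E$.
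\end{proof}

\begin{lem}\label{enlarge}
Let $F$ be an anchor of rank at least four. There is an anchor $F'\supseteq F$ with $r(F')\le r(F)+287$, all of whose bridges have charts. Moreover, $c(N/F)\le3456$.
\end{lem}

\begin{proof}
Given $F'$, Lemma \ref{cover} and Observation \ref{circ} yield $c(N/F)\le288\cdot12=3456$.

To find $F'$, choose $g\in F-e$. By Lemma \ref{exist}(a), we may assume that $F-g$ is disconnected, and so that $(N|F)/g$ is connected. Let $G$ be a rooted representation of $N/g$. Call $W$ \emph{eligible} if it is a component of $G-V(F_1)$ for some anchor $F_1\supseteq F-g$ of $N/g$. In that case $F_1+g$ is an anchor of $N$, because $g$ lies in a circuit of $N|F$. So $E_W$ is a bridge of $N$, and $G_W$ is a chart unless its links span $g$. If this never happens, take $F'=F$.

Otherwise choose a minimal eligible $W$ for which the links of $G_W$ span $g$, and put $B=E_W$. Let $Z$ be a set of these links such that $Z+g$ is a circuit of $N$. Then $Z$ is a circuit of $N/g$, and is neutral there. Hence it is a circuit of $N_B$, and also of $N/F$.

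We claim that $|Z|\le288$. By Lemma \ref{cover}, we may assume that $B$ has no chart. Then $B$ spans $N/g$, so every vertex of $G$ is incident with an edge in $B$. At least $r(F)-1\ge3$ vertices lie outside $W$. So there are links $f_1,f_2,f_3$ from $W$ to three distinct vertices outside $W$. A spanning tree of $G[W]$ contains a vertex $x$ and three possibly trivial paths $P_1,P_2,P_3$, pairwise meeting only in $x$, such that $P_i$ joins $x$ to the end of $f_i$ in $W$.

For $i\ne j$, the set $R_{ij}=P_i\cup P_j+f_i+f_j$ is a path in $G$ and a pair of handcuffs in $G_W$. It is thus an ear of $B$ in $N/g$. So each component $W'$ of $G[W]-V(P_i\cup P_j)$ is eligible, and by minimality $G_{W'}$ is a chart. Lemma \ref{cover} now shows that each of the three paths $P_k-x$ has at most $11$ vertices, and that $c(N_B/R_{12})\le12$. As $R_{12}$ has rank at most $23$ in $N_B$, Observation \ref{circ} gives $|Z|\le24\cdot12=288$.

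Put $F'=\cl_N(F\cup Z)$, so $r(F')\le r(F)+287$. For $f\in F-g$, choose a circuit $C\subseteq F$ through $f$ and $g$. Strong circuit elimination gives a circuit through $f$ in $(C-g)\cup Z$. It meets $Z$, and therefore contains $Z$, since $Z$ is a circuit of $N/F$. Thus $(F-g)\cup Z$ is connected. It spans $F'$, so both $F'$ and $F'-g$ are connected. Lemma \ref{exist}(a) completes the proof.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Two more lemmas are needed for Theorem \ref{critical}. The first gives an anchor of bounded rank, and the second bounds the number of its small bridges.

\subsection{An anchor of bounded rank}

Put $m=3456^2+2$.

\begin{lem}\label{small}
If $r(N)\ge5$, then $N$ has an anchor $F$ with $4\le r(F)\le6m+4$.
\end{lem}

\begin{proof}
In a wheel or whirl, take the closure of four suitable consecutive spokes. Otherwise, by the theorem of Oxley and Wu, there is a 3-connected matroid $N'\in\{N\setminus g,N/g\}$ with $g\ne e$. Let $G$ be a rooted representation of $N'$. By (F1), $G$ is 2-connected.

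Let $F_1$ be an anchor of $N'$ of rank at least four. Then $\cl_N(F_1)$, which is $F_1$ or $F_1+g$, is an anchor of $N$ of rank $r_{N'}(F_1)$ or $r_{N'}(F_1)+1$. So it suffices to find such an $F_1$ of rank at most $6m+3$. Also $N'/F_1$ is a minor of $N/\cl_N(F_1)$, so $c(N'/F_1)\le3456$ by Lemma \ref{enlarge}.

For a component $W$ of $G-V(F_1)$, take the subgraph $G[E_W]$, identify its vertices outside $W$, and discard its loops. If $|W|\ge2$, the result is 2-connected. Each of its cycles is either a circuit of $N'/F_1$, or an unbalanced cycle of $G_W$ that extends to a circuit through a loop of $G_W$. By Dirac's theorem,
\begin{equation}\label{nopath}
G-V(F_1)\text{ has no path on $m$ vertices.}
\end{equation}

Choose an anchor $F_0$ of $N'$ of largest rank subject to having rank at most three; here we allow $F_0=\{e\}$. Put $U=V(F_0)$. For the rest of the proof, an ear means an ear of a bridge of $F_0$ in $N'$. For every ear $R$, the set $U\cup V(R)$ is the vertex set of an anchor of rank at least four, to which \eqref{nopath} applies. The following subgraphs are ears, provided they have no edge in $F_0$:
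\begin{itemize}
\item a path that meets $U$ in exactly its two ends;
\item an unbalanced cycle that meets $U$ in one vertex;
\item an unbalanced cycle that avoids $U$, together with a minimal path joining it to $U$.
\end{itemize}

The \emph{depth} of a vertex is its distance from $U$. Let $T$ be a forest that joins each vertex outside $U$ to one neighbour of smaller depth. Then $T$ is skew to $F_0$, so $\cl_{N'}(T)$ contains no ear. For an edge $f\notin F_0\cup T$, let $R_f$ consist of $f$ and the paths in $T$ from its ends to $U$. Either $R_f$ contains a balanced cycle, in which case $T$ spans $f$, or $R_f$ is an ear of a listed kind. Since ears exist, some $R_f$ is an ear. Choose such an $f$ so that the greatest depth $D$ of its ends is as small as possible. Edges outside $F_0$ with all ends of depth less than $D$ are spanned by $T$. Hence \emph{every ear has a vertex of depth at least $D$.}

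As $|U\cup V(R_f)|\le3+2D$, we are done if $D<3m$. Suppose $D\ge3m$, and let $H$ be the subgraph induced by the vertices of depth greater than $m$.

First, $H$ is balanced. Otherwise it contains an unbalanced cycle $Q$, possibly a loop, and there are two internally disjoint paths from $U$ to $Q$. One forms an ear with $Q$. The other has at least $m$ interior vertices, contrary to \eqref{nopath}.

It follows that $R_f$ meets $H$ in a path through $f$, with distinct ends $x,y$ of depth $m+1$. By (F3), replacing this path with any $x$--$y$ path $P$ of $H$ gives an ear. So every such $P$ has a vertex of depth at least $D$, and $H-V(P)$ has no path on $m$ vertices.

Let $x=c_0,c_1,\dots,c_t=y$ be the vertices that lie on all $x$--$y$ paths of $H$, in order. Two consecutive ones are either adjacent, or joined by two internally disjoint paths in a block of $H$. In the latter case each of these paths extends to an $x$--$y$ path avoiding the interior of the other. So consecutive vertices $c_i$ are at distance at most $m$ in $H$.

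Now let $P$ be a shortest $x$--$y$ path in $H$, and let $z\in V(P)$ have depth at least $D$. Let $c_i$ and $c_j$ be the nearest of the above vertices strictly before and strictly after $z$ on $P$. Let $K$ be the component of $H-\{c_i,c_j\}$ containing $z$. It meets $P$ exactly in the vertices between $c_i$ and $c_j$, all of which are within distance $m-1$ of $z$. Every other vertex of $K$ is within distance $m-1$ of one of these, since $H-V(P)$ has no path on $m$ vertices. So all vertices of $K$ have depth at least $D-2m+2\ge m+2$, and all their neighbours lie in $H$.

Thus $E_K$ is balanced, has at least two edges, and shares only $c_i$ and $c_j$ with the rest of $G$. By (F1), $\lambda_{N'}(E_K)\le1$, contradicting the 3-connectivity of $N'$.
\end{proof}

\subsection{Counting bridges}

The next proof finds many deletions with compatible representations and combines them. Funk and Mayhew \cite{FM} use this device for excluded minors of fixed rank. For positive integers $\rho$ and $s$, put
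\[
n=\rho^2+1,\qquad t=\rho+ns,\qquad q=t^{4t^2},\qquad \eta(\rho,s)=(q+1)^{n+1}.
\]

\begin{lem}\label{count}
An anchor $F$ of rank at most $\rho$ has fewer than $\eta(\rho,s)$ bridges of order at most $s$.
\end{lem}

\begin{proof}
Suppose not. For each such bridge $B$, fix a rooted representation of the connected matroid $N\setminus B$. The union of $F$ and at most $n$ of these bridges is an anchor of rank at most $t$. By Lemma \ref{lines}, it has at most $2t^2$ elements. So it has at most $q$ representations, up to renaming vertices.

Retain a largest family of bridges whose representations agree on $F_0=F$, and remove one member $B_1$. Among the rest, retain a largest family whose representations agree on $F_1=F\cup B_1$, and remove one member $B_2$. By the choice of $\eta$, we can continue until we have $B_1,\dots,B_{n+1}$. Write $F_i=F\cup B_1\cup\dots\cup B_i$, let $G_i$ be the representation of $N\setminus B_i$, and put $G=G_{n+1}$. Then
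\[
G_i[F_{i-1}]=G[F_{i-1}]\qquad(1\le i\le n).
\]

Let $U=V(F)$, and let $W_i$ be the component of $G-U$ corresponding to $B_i$. For $u\in U$, let $H_u^i$ be the set of edges in $F_i$ that are not incident with $u$ in $G$. By \eqref{two}, $W_i$ has at least two neighbours in $U$. So $H_u^i$ contains a set $I_u^i$ consisting of a spanning tree of $G[W_i]$ and a link from $W_i$ to $U-u$. This is a basis of $N_{B_i}$, and hence
\[
r(H_u^i)\ge r(H_u^{i-1}\cup I_u^i)=r(H_u^{i-1})+|W_i| .
\]
Since $r(F_i)=r(F_{i-1})+|W_i|$, the nonnegative integers $r(F_i)-r(H_u^i)$ do not increase with $i$. Their sum over $u\in U$ is at most $\rho^2$ when $i=0$. So for some $i\in\{1,\dots,n\}$ none of them changes from $i-1$ to $i$. For this $i$,
\begin{equation}\label{span}
H_u^i\subseteq\cl(H_u^{i-1}\cup I_u^i)\qquad\text{for all }u\in U .
\end{equation}

For $u\in U$, put $D_u=E-\cl_N\bigl(E(G_i-u)\cup I_u^i\bigr)$. The set $I_u^i$ is skew to $E-B_i$, and $E(G_i-u)$ is a flat of $N\setminus B_i$. So $D_u-B_i$ is the star of $u$ in $G_i$. Also $H_u^{i-1}\subseteq E(G_i-u)$, so by \eqref{span} the set $D_u\cap B_i$ is contained in the star of $u$ in $G$.

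Take the stars of $G_i$ in a triangular order starting at $e$, and replace the star of each $u\in U$ by $D_u$. Then append the stars of $G_{W_i}$ in a triangular order. By Lemma \ref{bridges}, each set in the list other than the $D_u$ is a cocycle of $N_B$ for some bridge $B$ of $F$. So we have a triangular sequence of $r(N)$ cocycles of $N$. An element of $E-B_i$ lies only in the cocycles of its ends in $G_i$, and an element of $B_i$ only in those of its ends in $G$. By Lemma \ref{stars}, $(N,e)$ is frame, a contradiction.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem \ref{critical}]
Put $\rho=10^8$ and $s=5+\eta(\rho,1)$. By Lemma \ref{lines}, it suffices to show that
\[
r(N)\le\rho+s\,\eta(\rho,s).
\]
We may assume $r(N)\ge5$. By Lemmas \ref{small} and \ref{enlarge}, there is an anchor $F$ of rank at most $6m+291\le\rho-5$, all of whose bridges have charts.

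Let $B$ be a bridge of $F$, and let $R$ be the ear given by Lemma \ref{cover}. The components of $N_B/\cl(R)$ are bridges of order one of the anchor $\cl(F\cup R)$, which has rank at most $\rho$. By Lemma \ref{count}, $B$ has order at most $s$. By the same lemma, $F$ has fewer than $\eta(\rho,s)$ bridges. The bound follows.
\end{proof}

We now release the notation $(N,e)$. Lemma \ref{twosum} has the following consequence for connected matroids $N$ and $K$, each with at least two elements, where $K$ is non-graphic.
\begin{itemize}
\item[$(*)$] If $N\oplus_eK$ is frame, then so is $(N,e)$. If $(N,e)$ and $(K,e)$ are frame, then so is $N\oplus_eK$.
\end{itemize}
Note that $(U_{2,4},e)$ is frame.

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ be an excluded minor that is not 3-connected and is not in $\mathcal E$. By \cite[Theorem 1.1]{DFP}, $M=N\oplus_eU_{2,4}$ with $N$ 3-connected and non-binary. Every single-element deletion or contraction of $N$ is connected. So $(*)$ shows that $(N,e)$ is critical, and Theorem \ref{critical} bounds $|E(M)|=|E(N)|+2$.
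\end{proof}

\begin{proof}[Proof of Theorem \ref{rooted}]
Let $\mathcal C$ be the class of 2-sums $N\oplus_eK$ in which $N$ and $K$ are connected, $(N,e)$ is not frame, and $K$ is non-graphic. Its members are connected, and by $(*)$ none is frame. We first bound the size of a minor-minimal member $M=N\oplus_eK$ of $\mathcal C$.

By Tutte's excluded-minor theorem \cite{T}, $K$ has a connected non-graphic minor with at most ten elements. The result of Brylawski and Seymour and the minimality of $M$ give $|E(K)|\le11$. Also $(N',e)$ is frame for each connected proper minor $N'$ of $N$ that contains $e$ and has at least two elements. So if $N$ is 3-connected, then $(N,e)$ is critical, and Theorem \ref{critical} applies.

Otherwise write $N=N_1\oplus_pN_2$, where $e\in E(N_1)$ and each summand has at least three elements. Both $(N_1,e)$ and $(N_2,p)$ are isomorphic to matroidals $(N',e)$ as above, and so are frame. By Lemma \ref{twosum}, $N_2$ is non-graphic. Moreover $(K,e)$ is frame, for otherwise the 2-sum of $K$ and $N_2$ on $e$ and $p$ would be a proper minor of $M$ in $\mathcal C$.

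Suppose $M$ has a non-frame proper minor. Then it has a connected one, since direct sums of frame matroids are frame. So some $M'\in\{M\setminus f,M/f\}$ is connected and not frame. One of $K$ and $N_2$ does not contain $f$, and is therefore still a summand of $M'$. This summand is non-graphic and has a frame containing its basepoint. By $(*)$, the other summand of $M'$ has no such frame. So $M'\in\mathcal C$, a contradiction. Thus $M$ is an excluded minor that is not 3-connected, and Theorem \ref{main} applies.

Let $k-1$ bound the size of the minor-minimal members of $\mathcal C$. Let $N$ and $e$ be as in the theorem. Necessity is clear, so suppose $(N,e)$ is not frame. Then $N\oplus_eU_{2,4}$ lies in $\mathcal C$, and has a minor $M_0\in\mathcal C$ with at most $k-1$ elements. Use the result of Brylawski and Seymour to remove the elements of $E(N)-e-E(M_0)$ one at a time, keeping the matroid connected and keeping $M_0$ as a minor. We arrive at a non-frame matroid $N'\oplus_eU_{2,4}$, where $N'$ is a connected minor of $N$ that contains $e$ and has between $2$ and $k$ elements. By $(*)$, $(N',e)$ is not frame.
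\end{proof}

\end{document}
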